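\documentclass[aps,prb,onecolumn,amsmath,amssymb,eqsecnum]{revtex4-1}
\usepackage{amsthm}
\usepackage{bm}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}{\mathbb{E}}
\newcommand{\dv}{{\rm d}}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\eh}{\hat{\bm e}}

\begin{document}

\title{Real Space Renormalization without Perturbation Theory:\\ Avalanches at Arbitrarily Small Shear Strain in Insulating Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study stress drops in the three-dimensional coupled block model of insulating glass, at zero temperature and without tunneling. We derive a renormalization inequality that holds at any interaction strength and assumes nothing about correlations between blocks. With it we prove that the ground state undergoes avalanches in every shear direction and in every fixed strain interval, however short. In a sample of side $L$, all but a vanishing fraction of the released stress comes from drops that rearrange at least $(\ln L)^{1-o(1)}$ blocks and extend over at least $L^{c/\ln\ln L}$. Each such drop is hysteretic with respect to all smaller rearrangements. The conclusion fails without virtual phonon exchange, and it can fail for any loading direction that changes the volume.
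\end{abstract}

\maketitle

\section{Introduction}

A cold insulating glass behaves as an elastic solid that contains localized degrees of freedom, usually modeled as two-level systems\cite{AHV,Phillips}. These exchange virtual phonons and so interact with a strength proportional to $1/r^3$\cite{JL}. Yu and Leggett\cite{YL} proposed that this interaction governs the low-temperature properties, and Vural and Leggett\cite{VL} developed the idea into a model of elastically coupled blocks. Glasses also respond to slow deformation by sudden stress drops, called avalanches. It is natural to ask whether the same interaction produces them.

Zhou\cite{Zhou} addressed this question in the coupled block model. He found that the mechanical susceptibility changes sign in two shear directions when a uniaxial strain reaches about $0.239$. His recursion is of first order in the interaction, assumes that the stresses of different blocks are uncorrelated, and neglects an unknown microscopic susceptibility. He describes the result as tentative, and it does not cover repeated slips.

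Other work suggests that avalanches need no critical strain. Simulations find rearrangements that grow with system size well below yielding\cite{Lin2015,Shang}. Mean-field theories describe both driven avalanches\cite{LinWyart} and jumps of the ground state\cite{LMW,FS}. M\"uller and Wyart\cite{MW} related avalanches to a depletion of soft excitations, and expected at most logarithmic growth for avalanches of compact dipoles. For single dipoles, a logarithmic depletion was predicted by Baranovskii, Shklovskii and Efros\cite{BSE} and by Burin\cite{Burin}, from pair stability arguments of the Efros--Shklovskii type\cite{ES}. Closest to our picture, Burin and Kagan\cite{BK} argued by an approximate renormalization that many-center excitations take over at low energy. We know of no published proof, for the elastic interaction in three dimensions, that stress drops are collective.

The purpose of this paper is to give such a proof. The critical strain is zero, every shear direction is brittle, and the whole sequence of drops is covered. We bound from below the number of blocks, the height and the spatial extent of the drops that carry the response. A gap for single blocks would not be enough for this, since compact clusters could replace them. The main step is a bound on all cluster excitations, with a constant that depends on neither their size nor the disorder.

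We should say at the outset what is not claimed. We keep only the diagonal elements of the stress operators, whereas Ref.~\onlinecite{Zhou} allows tunneling and finite temperature. We follow the ground state and prove hysteresis at its jumps, but we do not follow a driven trajectory. We also do not claim that a single drop is macroscopic.

In section II we set up the model. In section III we derive the renormalization inequality and integrate it. In section IV we state the avalanche theorem and draw its consequences. The remaining steps of the proofs are given in the appendices.

\section{The Model}

\subsection{Blocks and Their Levels}

The sample is a cube of $N=L^3$ blocks of unit volume. Each block is a multiple-level system with $q\ge2$ levels. A level $u$ has the position $x_u\in\mathbb{Z}^3$ of its block, an energy $\varepsilon_u$, and a symmetric stress tensor $T_u$. The tensors are fixed and arbitrary, except that $|T_u|\le\gamma$. Here $|T|^2=T:T=\sum_{ij}T_{ij}^2$.

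The energies are independent. They have a common density $P$ of finite variance that varies on a scale $W$:
\begin{equation}\label{dens}
|\ln P(\varepsilon)-\ln P(\varepsilon')|\le|\varepsilon-\varepsilon'|/W .
\end{equation}
The logistic density is an example. Normalization gives $P\le1/(2W)$, so the bare density of levels per block is at most $P_0=q/(2W)$. A configuration $\sigma$ is a set of occupied levels, one in each block.

\subsection{Virtual Phonon Exchange: The Stress-Stress Interaction}

Under a uniform strain $\bm e$ the non-elastic Hamiltonian is\cite{JL,VL,Zhou}
\begin{equation}\label{H}
H(\sigma)=\sum_{u\in\sigma}(\varepsilon_u+\bm e:T_u)+\sum_{u\ne v\in\sigma}T_u:\Lambda(x_u-x_v):T_v ,
\qquad
\Lambda(x)=-\frac{\tilde\Lambda(\hat x)}{8\pi\mu|x|^3}.
\end{equation}
Here $\hat x=x/|x|$ and $\mu=\rho c_t^2$. We keep the positions fixed, as is appropriate for small strain. Let $m^\dv$ be the traceless part of a symmetric tensor $m$, and let $\alpha=1-c_t^2/c_l^2\in(0,1)$. The angular factor given in Appendix D of Ref.~\onlinecite{Zhou} is the symmetric bilinear form with
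\begin{equation}\label{ang}
m:\tilde\Lambda:m=(1-\alpha)|m^\dv|^2+(6\alpha-3)|m^\dv\hat x|^2-\tfrac{15}{2}\alpha(\hat x\cdot m^\dv\hat x)^2-2(1-\alpha)({\rm tr}\,m)(\hat x\cdot m^\dv\hat x).
\end{equation}

We choose units with $\gamma=\mu=1$. The letters $c$, $C$ and $K$ denote positive constants that depend only on $\alpha$ and may change from one statement to the next.

Similar tensors with a shear part always attract each other within some cone of directions. Appendix A proves this in the following form.

\begin{lemma}\label{cone}
There is $\eta=\eta(\alpha)>0$ with the following property. Given $m_0$ with $\kappa=|m_0^\dv||m_0|>0$, define the class
\[
\mathcal C=\{m:\ |m^\dv-m_0^\dv|\le\eta|m_0^\dv|,\ |m-m_0|\le\eta|m_0|\}.
\]
Then there is a direction $\hat x_0$ such that $m:\tilde\Lambda(\hat x):\tilde m\ge c\kappa$ for all $m,\tilde m\in\mathcal C$ and $|\hat x-\hat x_0|\le\eta$.
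\end{lemma}

Let $\sigma$ be the ground state. An \emph{excitation} $A$ is a nonempty set of empty levels in distinct blocks. Occupying them gives a configuration $\sigma^A$. The energy of the excitation is $E(A)=H(\sigma^A)-H(\sigma)$, and its \emph{moment} $m(A)$ is the change of $\sum_{u\in\sigma}T_u$. For excitations on disjoint sets of blocks,
\begin{equation}\label{add}
E(A\cup B)=E(A)+E(B)+I(A,B),\qquad
I(A,B)=2\sum_{u\in A,\,v\in B}m(\{u\}):\Lambda(x_u-x_v):m(\{v\}).
\end{equation}

\subsection{Stress Drops under External Strain}

We add a shear to an arbitrary static strain:
\[
\bm e=\bm e_0+t\,\eh,\qquad {\rm tr}\,\eh=0,\qquad|\eh|=1,\qquad|t|\le\tau .
\]
The ground state energy $F(t)$ is concave and piecewise linear. Including the elastic part, the shear stress is $\Sigma(t)={\rm const}+2\mu t+F'(t)/N$.

With probability one, no three configurations are degenerate at the same $t$. Indeed, three vertices of a cube are never collinear, so their two energy differences have a joint density. Each kink of $F$ is therefore a single \emph{drop} $\sigma\to\sigma^A$. It lowers $\Sigma$ by $h/N$, where
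\[
0<h=-\eh:m(A)\le|m^\dv(A)| .
\]
The total mechanical susceptibility is
\begin{equation}\label{sus}
\frac{d\Sigma}{dt}=2\mu-\sum_{\rm drops}\frac hN\,\delta(t-t_{\rm drop}),
\end{equation}
so every drop is a positive-negative transition. For a property $\mathcal P$ of drops we define
\begin{equation}\label{chi}
\chi[\mathcal P]=\frac1{2\tau}\,\av\sum_{{\rm drops\ with\ }\mathcal P}\frac hN ,
\end{equation}
where $\av$ is the average over the energies. This is the magnitude of the non-elastic susceptibility that those drops carry.

\section{Real Space Renormalization of Cluster Excitations}

In this section the strain is fixed, and all bounds are uniform in it. We divide space by a grid into super blocks of side $D$. We consider excitations of at most $n$ blocks and put
\[
Z=\max(n,\ln L).
\]
We take $L$ so large that $\ln L$ exceeds $P_0$ and any constant that we need. In particular $W\ge1/Z$.

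For an empty level $u$, let $\Delta_u$ be the least energy of an excitation containing $u$. Let $A_u$ be the lowest excitation that contains $u$ and lies inside the super block of $u$. Its energy is $E_u\ge\Delta_u$. We order all levels once and for all, and call $u$ a \emph{root} if it is the first element of $A_u$ and $|A_u|\le n$.

We will repeatedly vary one energy $\varepsilon_u$ with the others fixed. This shifts all configurations containing $u$ by the same amount. Hence $u$ is empty exactly when $\varepsilon_u$ exceeds a threshold $\varepsilon_u^*$, and then $\Delta_u=\varepsilon_u-\varepsilon_u^*$. On this half-line the ground state, $A_u$ and $E_u-\Delta_u$ do not change. The first consequence is an analogue of the Wegner and Minami estimates\cite{Wegner,Minami}.

\begin{lemma}\label{WM}
(i) $\Pr(0<\Delta_u\le E)\le E/2W$. (ii) With probability at most $(E/2W)^2$ there are two excitations of energy at most $E$, one containing $v$ and the other containing $u$ but not $v$.
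\end{lemma}

\begin{proof}
The event in (i) confines $\varepsilon_u$ to an interval of length $E$. In (ii), the second excitation implies the event (i) for $u$ in the system with level $v$ deleted. That event does not involve $\varepsilon_v$. The first excitation then confines $\varepsilon_v$ to an interval of length $E$.
\end{proof}

Now fix a class $\mathcal C$ from Lemma \ref{cone} with $Z^{-2}\le\kappa\le4Z^2$. Call $u$ \emph{marked} if it is a root and $m(A_u)\in\mathcal C$. Two marked excitations at distance $r$ have an interaction of order $\kappa/r^3$. The dimensionless coupling at scale $r$ is therefore
\begin{equation}\label{y}
y(r)=\frac{r^3}{N}\,\av\,\#\{u\ {\rm marked}:\ E_u\le\kappa/r^3\}.
\end{equation}
Lemma \ref{WM} gives $y\le\kappa P_0\le4Z^3$. The following inequality takes the place of a perturbative recursion relation.

\begin{lemma}\label{RG}
There is $K_1=K_1(\alpha)$ such that, if $r'\ge Z^{K_1}D$, $Z^{K_1}r'\le r\le L$ and $y(r)\ge1/Z$, then
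\begin{equation}\label{rec}
y(r)^2\,\ln(r/r')\le C\,y(r').
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\kappa/r^3$ and $E'=\kappa/r'^3$, so that $4E\le E'\le W$. Define
\[
\mathcal F=\{u\ {\rm marked}:\ E_u\le E'/2,\ E_u-\Delta_u\le E\},\qquad\varrho=\av|\mathcal F|/N .
\]
For these levels, relaxing the whole sample gains at most $E$ over relaxing the super block. We will bound the weighted number of attracting pairs in $\mathcal F$ from below and from above.

\emph{Step 1: the density of $\mathcal F$.} Fix all energies except $\varepsilon_u$. The event that $u$ is marked with $E_u\le E$ requires $\Delta_u\in(0,E]$. If it is possible at all, then $E_u-\Delta_u\le E$, and so $u\in\mathcal F$ for every $\Delta_u\in(0,E'/4]$. By Eq.~(\ref{dens}), $\Pr(u\in\mathcal F)$ is at least $cE'/E$ times the probability of that event. Thus
\begin{equation}\label{rho}
\varrho\ge c\,y(r)/r'^3 .
\end{equation}

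\emph{Step 2: attracting pairs are abundant.} Choose a large integer $b=b(\alpha)$ and divide a cube into $b^3$ subcubes. Select two subcubes whose offset is the lattice vector nearest to $b\hat x_0/3$. All displacements between them have direction within $\eta$ of $\hat x_0$. Their lengths lie between $1/4$ and $1/2$ of the side of the cube.

Take nested grids of side $b^j$, and let $\mathcal J$ be the set of $j$ with $b^j\ge Zr'$ and $b^{j+1}\le r/Z$. Then $|\mathcal J|\ge c\ln(r/r')$. Set $w(u,v)=c_1\kappa b^{-3j}$ if, for some $j\in\mathcal J$, the levels $u$ and $v$ lie in the first and second selected subcubes of one cube of side $b^{j+1}$. Their distance determines $j$. Otherwise set $w(u,v)=0$.

Let $u,v$ be marked with $w>0$, and put $x=x_u-x_v$. The two levels lie in different super blocks. The difference between $I(A_u,A_v)$ and $2m(A_u):\Lambda(x):m(A_v)$ is at most $Cn^2D/|x|^4$, which is at most $CZ^{4-K_1}\kappa/|x|^3$. For a small constant $c_1$, Lemma \ref{cone} and the definition of $\mathcal J$ then give
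\begin{equation}\label{attr}
I(A_u,A_v)\le-2w\le-(w+2E),\qquad E+w\le E'/2 .
\end{equation}

The points of $\mathcal F$ could avoid the selected subcubes by clustering. We show that this happens at few scales. Let $k$ denote the number of points of $\mathcal F$ in a cube, and define
\[
Q_j=b^{-3j}\,\av\sum_{{\rm cubes\ of\ side\ }b^j}k^2 .
\]
If $\bar k$ is the mean of $k$ over the $b^3$ subcubes of the parent cube, then
\[
Q_j-Q_{j+1}=b^{-3j}\,\av\sum(k-\bar k)^2\ge0 .
\]
The Cauchy--Schwarz inequality gives $Q_j\ge N\varrho^2/27$ for $b^j\le L$. Two distinct roots cannot satisfy both $v\in A_u$ and $u\in A_v$, so Lemma \ref{WM}(ii) applies to them in one order. For $b^j\ge r'$ it follows that
\[
Q_j\le N\left[\varrho b^{-3j}+2(P_0E')^2\right]\le CZ^8N\varrho^2 ,
\]
where we used Eq.~(\ref{rho}) and $y(r)\ge1/Z$. Hence at most $C\ln Z$ values of $j\in\mathcal J$ violate
\begin{equation}\label{good}
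Q_j-Q_{j+1}\le Q_{j+1}/(8b^3).
\end{equation}
For large $K_1$, at least half of $\mathcal J$ obeys Eq.~(\ref{good}).

The counts in the two selected subcubes satisfy $k_1k_2\ge\bar k^2/4-(k_1-\bar k)^2-(k_2-\bar k)^2$. When Eq.~(\ref{good}) holds, summing over parent cubes gives $\av\sum k_1k_2\ge b^{3j}Q_{j+1}/(8b^3)$. Therefore
\begin{equation}\label{low}
\sum_{u,v}w(u,v)\Pr(u,v\in\mathcal F)\ge c\,\kappa N\varrho^2\ln(r/r').
\end{equation}

\emph{Step 3: stability limits attracting pairs.} Fix $u,v$ with $w>0$, and fix all energies except $\varepsilon_u$ and $\varepsilon_v$. Suppose that $u,v\in\mathcal F$ at some point of the $(\varepsilon_u,\varepsilon_v)$ plane, and take $\sigma$, $A_u$ and $A_v$ at that point. They do not depend on the point chosen, because $\sigma$ is the best configuration avoiding $u$ and $v$, and the two levels lie in different super blocks.

Use the translated coordinates $X=H(\sigma^{A_u})-H(\sigma)$ and $Y=H(\sigma^{A_v})-H(\sigma)$. The points with $u,v\in\mathcal F$ lie in $(0,E'/2]^2$. Shifting the two energies from such a point shows that, everywhere in the plane, a configuration lies above $\sigma$ by at least
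\[
X-E,\qquad Y-E,\qquad X+Y-E-E'/2 ,
\]
according as it contains $u$ only, $v$ only, or both. All three quantities are positive on the rectangle
\[
E'/2<X\le E',\qquad E<Y<E+w .
\]
On this rectangle $\sigma$ is thus still the ground state, and the following event $\mathcal E_{uv}$ occurs:
\begin{enumerate}
\item[(1)] $u$ and $v$ are marked, and $E_u\le E'$;
\item[(2)] every excitation containing $u$ with energy below $E_u-E$ contains $v$;
\item[(3)] $A_u\cup A_v$ has energy below $E_u-E$.
\end{enumerate}
Property (3) follows from Eqs.~(\ref{add}) and (\ref{attr}). We compare the area of the rectangle with that of the square, use Eq.~(\ref{dens}), and average over the other energies. This gives
\[
\Pr(\mathcal E_{uv})\ge c\,(w/E')\Pr(u,v\in\mathcal F).
\]

For fixed $u$ the events $\mathcal E_{uv}$ are mutually exclusive. Suppose that both $\mathcal E_{uv}$ and $\mathcal E_{uv'}$ occur. Property (3) for $v$ and property (2) for $v'$ give $v'\in A_u\cup A_v$, and hence $v'\in A_v$. In the same way $v\in A_{v'}$. Both levels are roots, so $v=v'$. Summing over $v$ and then over $u$, we obtain from property (1)
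\begin{equation}\label{up}
\sum_{u,v}w(u,v)\Pr(u,v\in\mathcal F)\le CE'\,N\,y(r')/r'^3 .
\end{equation}
Equations (\ref{rho}), (\ref{low}) and (\ref{up}) give Eq.~(\ref{rec}).
\end{proof}

We now integrate the recursion and sum over classes.

\begin{proposition}
Let $R\le L$ and $\ell=\ln(R/D)\ge K\ln Z\ln\ln Z$. Put $E=(Z/R)^3$. Then
\begin{equation}\label{gap}
\frac1{NE}\,\av\sum_{u\ {\rm root},\ E_u\le E}|m^\dv(A_u)|^2\le C\,\frac{\ln Z}{\ell}.
\end{equation}
\end{proposition}

\begin{proof}
For a given class, put $r_0=(\kappa/E)^{1/3}$, which lies in $[R/Z^2,R]$. Let $p=\lceil\log_2\ln Z\rceil$ and define
\[
\ln(r_{i-1}/r_i)=K_1\ln Z+2^{-i-1}\ell,\qquad i=1,\dots,p .
\]
For large $K$ we have $r_p\ge Z^{K_1}D$. Let $z_i=\max\{1,\ell\,y(r_i)\}$. Then
\[
z_{i-1}^2\le C2^iz_i .
\]
This follows from Lemma \ref{RG} if $y(r_{i-1})\ge1/Z$. Otherwise $z_{i-1}=1$, because $\ell\le Z$. Since $z_p\le4Z^4$,
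\[
\ln z_0\le\sum_{i=1}^p2^{-i}\ln(C2^i)+2^{-p}\ln(4Z^4)\le C .
\]
Thus $y(r_0)\le C/\ell$, whatever the coupling at short distances.

Consider the moments with $|m^\dv|\ge1/Z$ and $|m|\le2n$. Sort them into shells $2^i\le|m^\dv|<2^{i+1}$, $2^j\le|m|<2^{j+1}$, where $j\ge i$. Each shell is covered by at most $C$ classes centered in it. A class contributes at most $C2^{2i}y(r_0)/\kappa\le C2^{i-j}/\ell$ to Eq.~(\ref{gap}). The sum over $j$ converges, and there are at most $C\ln Z$ values of $i$. By Lemma \ref{WM}(i), the moments with $|m^\dv|<1/Z$ contribute at most $P_0/Z^2\le1/\ell$.
\end{proof}

\section{The Positive-Negative Transitions Are Avalanches}

We can now state the main result. We restore the shear modulus $\mu$ in its first two parts.

\begin{theorem}
Fix $\alpha$, $q$, $P$, $\bm e_0$, a shear direction $\eh$ and $\tau>0$. The following statements hold for all large $L$.

(a) Let $n,d\ge1$ and $Z=\max(n,\ln L)$. If $\ln(L/d)\ge K\ln Z\ln\ln Z$, then
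\begin{equation}\label{ta}
\chi\big[\,|A|\le n,\ \diam A\le d\,\big]\le C\mu\,\frac{\ln Z}{\ln(L/d)} .
\end{equation}

(b) If $n\le\ln L/(\ln\ln L)^3$, then, with no condition on the diameter,
\begin{equation}\label{tb}
\chi\big[\,|A|\le n\,\big]\le C\mu\,\frac{n\,(\ln\ln L)^3}{\ln L}.
\end{equation}

(c) Suppose that at least $fN$ blocks have two levels with $|\eh:(T_u-T_v)|\ge2\theta$, where $f,\theta>0$ are fixed. Then there is $\Sigma_*>0$, independent of $L$, such that $\sum_{\rm drops}h/N\ge\Sigma_*$ with probability $1-O(1/N)$.
\end{theorem}

The assumption in (c) says only that a finite fraction of the blocks couple to the applied shear. The constants in (a) and (b) depend only on $c_t/c_l$.

To pass from excitations to drops, define for any quantity $g\ge0$ attached to a drop
\[
\nu[g]=\frac1{2\tau N}\,\av\sum_{\rm drops}\frac gh ,\qquad\text{so that}\qquad\chi[\mathcal P]=\nu[h^2\,1_{\mathcal P}].
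\]
Call the nonempty part $B$ of $A$ inside one super block an \emph{isolated piece} if its distance from the rest of $A$ is at least $R$. This includes the case $B=A$. Appendix B derives the following lemma, whose second part rests on the Proposition.

\begin{lemma}\label{pieces}
We have $\nu[\,|A|\,]\le P_0$. Under the conditions of the Proposition,
\begin{equation}\label{pc}
\nu\Big[\,1_{|A|\le n}\sum_{B\ {\rm isolated}}|m^\dv(B)|^2\Big]\le C\,\frac{\ln Z}{\ln(R/D)} .
\end{equation}
\end{lemma}

For part (a), take $R=L$ and $D=\lceil2d\rceil$, and shift the grid at random. A set of diameter at most $d$ lies in a single super block with probability at least $1/8$. It is then an isolated piece. Since $h\le|m^\dv(A)|$, Eq.~(\ref{pc}) gives Eq.~(\ref{ta}). Parts (b) and (c) are proved in Appendices C and D.

\begin{corollary}
Under the assumption of (c), fix $0<\delta<1$. The fraction of the released stress that comes from drops with all of the following properties tends to one in probability as $L\to\infty$:
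\begin{gather}
|A|>\frac{\ln L}{(\ln\ln L)^4},\qquad
h>\gamma\,\frac{(\ln L)^{1/2}}{(\ln\ln L)^3},\qquad
\diam A>L^{c/\ln\ln L},\label{c1}\\
\diam A>L^{1-\delta}\quad\text{or}\quad|A|>L^{c\delta/\ln\ln L}.\label{c2}
\end{gather}
\end{corollary}

\begin{proof}
By (c) and Markov's inequality, it suffices to show that the drops violating each property have $\chi\le C/\ln\ln L$. For the first property this is (b). For the second, Lemma \ref{pieces} gives
\[
\chi[h\le M]\le\chi[\,|A|\le n\,]+M^2P_0/n ,
\]
and we take $n$ and $M$ from Eq.~(\ref{c1}). For Eq.~(\ref{c2}), use (a) with $d=L^{1-\delta}$ and $n=L^{c\delta/\ln\ln L}$, where $c\le1/K$. The third property follows, with a smaller $c$, from Eq.~(\ref{c2}) at $\delta=1/2$ and the bound $|A|\le(\diam A+1)^3$.
\end{proof}

Let us discuss the consequences.

\emph{Critical strain.} The Corollary holds for every $\bm e_0$, including zero, and every $\tau>0$. A large sample therefore has avalanches in any fixed strain interval, and repeated avalanches in disjoint intervals.

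\emph{Irreversibility.} At a drop, $\sigma$ and $\sigma^A$ are the only two minimizers. By continuity, both lie below every other configuration on an open strain interval around the drop. On this interval each of them is strictly stable against all rearrangements of fewer than $|A|$ blocks. A sample that relaxes by such energy-lowering moves passes the crossing without jumping, from either side. Its stress then depends on its history. By Eq.~(\ref{c1}), this applies to almost all of the response even if $\ln L/(\ln\ln L)^4$ blocks may move at once.

\emph{Origin and brittle directions.} If $\Lambda$ is removed, every drop involves a single block. The avalanches are therefore caused by virtual phonon exchange. They occur for every traceless $\eh$, and this condition cannot be relaxed. Suppose that ${\rm tr}\,\eh\ne0$, and take the $T_u$ to be multiples of the identity that differ within each block. The assumption of (c) is then satisfied, but by Eq.~(\ref{ang}) the interaction vanishes, and again every drop involves a single block. This gives a precise form to the suggestion in Ref.~\onlinecite{Zhou} that glass is more fragile under shear than under dilation.

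\section{Discussions}

We have shown that the non-elastic shear response of the coupled block model is carried by collective, hysteretic stress drops. The proof uses no expansion in the interaction and no decorrelation assumption. The unknown short-distance susceptibility enters only through $z_p$, and the recursion erases it.

Equation (\ref{ta}) also clarifies the law $\chi\sim\rho c_t^2/\ln L$ proposed in Ref.~\onlinecite{Zhou}. Up to a factor $\ln\ln L$, it is an upper bound on the part of the susceptibility that comes from bounded clusters. In the present model it cannot describe the whole susceptibility, which by part (c) does not tend to zero. Avalanches make up the difference. The sign change of Eq.~(\ref{sus}) also differs from the pole found in Ref.~\onlinecite{Zhou}: by concavity, the non-elastic susceptibility of Eq.~(\ref{H}) is never positive.

Our bounds are asymptotic, and we have not optimized the constants. They become informative only when $\ln L$ is large compared with the ratio of $\mu$ to the non-elastic susceptibility. For weakly coupled two-level systems this is far beyond laboratory sizes. We do not know whether the growth rates in Eq.~(\ref{c1}) are optimal. Bounds at fixed nonzero temperature or tunneling amplitude are not obtained here.

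\appendix

\section{The Attractive Cone of the Stress-Stress Interaction}

We prove Lemma \ref{cone}. The angular means of $|m^\dv\hat x|^2$, $(\hat x\cdot m^\dv\hat x)^2$ and $\hat x\cdot m^\dv\hat x$ are $|m^\dv|^2/3$, $2|m^\dv|^2/15$ and $0$. Hence Eq.~(\ref{ang}) has zero mean, and so does every component of $\tilde\Lambda$.

Let $\phi(\hat x)=m_0:\tilde\Lambda(\hat x):m_0$. Its spherical harmonic component of degree four comes only from $(\hat x\cdot m_0^\dv\hat x)^2$. That component vanishes only if the irreducible polynomial $|x|^2$ divides $x\cdot m_0^\dv x$, which is impossible for a nonzero traceless tensor. By compactness and homogeneity, $\sup|\phi|\ge c|m_0^\dv|^2$. The last term of Eq.~(\ref{ang}) also gives
\[
\sup|\phi|\ge c\,|{\rm tr}\,m_0||m_0^\dv|-C|m_0^\dv|^2 .
\]
Together these imply $\sup|\phi|\ge c\kappa$. For a polynomial of degree at most four with zero mean, the maximum is at least half the mean of $|\phi|$. This in turn is at least $c\sup|\phi|$, by equivalence of norms. So $\phi(\hat x_0)\ge c\kappa$ for some $\hat x_0$.

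Equation (\ref{ang}) has no term quadratic in the trace. Therefore $m:\tilde\Lambda:\tilde m$ and its angular gradient are bounded by $C(|m^\dv||\tilde m|+|m||\tilde m^\dv|)$. The variations allowed in the lemma change $\phi(\hat x_0)$ by at most $C\eta\kappa$. Taking $\eta$ small completes the proof.

\section{From Excitations to Stress Drops}

We prove Lemma \ref{pieces}. At strain $t$, let $\sigma_u$ be the best configuration without $u$. Let $A_u^*$ be the rearrangement from $\sigma_u$ to the best configuration with $u$. Neither depends on $\varepsilon_u$.

Fix $\sigma$ and $A$ with $h>0$, a level $u\in A$, and all energies except $\varepsilon_u$. Then
\[
H(\sigma^A)-H(\sigma)=\varepsilon_u+{\rm const}-ht .
\]
The crossing strain thus obeys $d\varepsilon_u=h\,dt$. The crossing is a drop exactly when $\sigma=\sigma_u$ and $A=A_u^*$ at that strain, and then $\varepsilon_u=\varepsilon_u^*$. Changing variables gives
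\[
\Pr(\text{the drop }\sigma\to\sigma^A\text{ occurs})=h\int_{-\tau}^{\tau}dt\ \av\big[P(\varepsilon_u^*)\,1(\sigma_u=\sigma,\ A_u^*=A)\big].
\]
For any functions $g_u(\sigma,A)\ge0$ it follows that
\begin{equation}\label{KR}
\nu\Big[\sum_{u\in A}g_u\Big]\le\sup_t\frac1N\sum_u\av\big[P(\varepsilon_u^*)\,g_u(\sigma_u,A_u^*)\big].
\end{equation}
The choice $g_u=1$ gives $\nu[\,|A|\,]\le P_0$.

Now let $g_u=|m^\dv(B)|^2$ if $|A|\le n$ and $u$ is the first level of an isolated piece $B$ of $A$. Let $g_u=0$ otherwise. Put $E=(Z/R)^3\le W$. By Eq.~(\ref{dens}), $P(\varepsilon_u^*)$ is at most $C/E$ times the conditional probability that $0<\Delta_u\le E/2$. Hence the quantity under the supremum in Eq.~(\ref{KR}) is at most
\begin{equation}\label{KR2}
\frac C{NE}\sum_u\av\big[g_u(\sigma_u,A_u^*)\,1(0<\Delta_u\le E/2)\big].
\end{equation}

Suppose that $g_u>0$, and write $A=A_u^*$. At $\varepsilon_u=\varepsilon_u^*$ we have $E(A)=0$ and $E(A\setminus B)\ge0$. Equation (\ref{add}) then gives $E(B)\le Cn^2/R^3\le E/2$. On the event in Eq.~(\ref{KR2}) we therefore have $E(B)\le E$. There are two cases.

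If $B=A_u$, then $u$ is a root with $E_u\le E$. These terms are bounded by the Proposition.

If $B\ne A_u$, then the two excitations both contain $u$ and both have energy at most $E$. Some level $v$ of the super block belongs to exactly one of them. By Lemma \ref{WM}(ii) this has probability at most $qD^3(E/2W)^2$. Since $g_u\le4n^2$, these terms contribute at most
\[
Cn^2P_0^2D^3E\le CZ^7(D/R)^3\le1/\ln(R/D).
\]
This proves Eq.~(\ref{pc}).

\section{Drops with Few Blocks and Arbitrary Diameter}

We prove part (b). Put $\lambda=\ln L$ and $\ell_0=(\ln\lambda)^2$. Here $Z=\lambda$.

Let $|A|\le n$. For each integer $0\le j<\lambda/2$, link two blocks of $A$ if their distance is at most $e^j$. The connected components at all scales $j$ form a nested family of fewer than $2n$ distinct sets. For a component $B$ at scale $j$, define
\[
\ell_j(B)=\ln\min\{L,\ {\rm dist}(B,A\setminus B)\}-j\ \in(0,\lambda].
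\]
For a fixed set $B$, these numbers are spaced by one as $j$ varies. This has two consequences. First, at most $2n(\ell_0+1)\le4\lambda/\ln\lambda$ scales have a component with $\ell_j(B)<\ell_0$. Second,
\[
\sum_j\ \sum_{B:\ \ell_j(B)\ge\ell_0}\frac1{\ell_j(B)}\le2n\ln\lambda .
\]
Hence there are at least $\lambda/4$ scales at which all components have $\ell_j(B)\ge\ell_0$ and $\sum_B1/\ell_j(B)\le16n\ln\lambda/\lambda$.

At each of these scales we apply the Cauchy--Schwarz inequality to $m^\dv(A)=\sum_Bm^\dv(B)$. Averaging over them gives
\begin{equation}\label{tree}
|m^\dv(A)|^2\le\frac{64\,n\ln\lambda}{\lambda^2}\sum_j\ \sum_{B:\ \ell_j(B)\ge\ell_0}\ell_j(B)\,|m^\dv(B)|^2 .
\end{equation}

Fix $j$ and $\ell=2^k\ell_0$ with $j+\ell\le\lambda$, and consider the components with $\ell\le\ell_j(B)<2\ell$. They have diameter at most $ne^j$. Take $D=\lceil2ne^j\rceil$ and $R=e^{j+\ell}$. For large $L$ we have $\ln(R/D)\ge\ell/2\ge K\ln Z\ln\ln Z$. In a randomly shifted grid, each such component lies in one super block with probability at least $1/8$. It is then an isolated piece, because $R$ exceeds the diameter of a super block.

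By Lemma \ref{pieces}, these components contribute at most $C\ln\lambda$ to $\nu$ of the double sum in Eq.~(\ref{tree}). There are at most $2\ln\lambda$ values of $k$ and at most $\lambda$ values of $j$. This gives Eq.~(\ref{tb}).

\section{The Total Released Stress Does Not Vanish}

We prove part (c). In this appendix constants may depend on all fixed parameters, but not on $L$.

We use the Calder\'on--Zygmund theorem\cite{Stein}. Consider a kernel that is smooth away from the origin, homogeneous of degree $-3$, and of zero angular mean. Convolution with its restriction to $|x|\ge a$ is bounded on $L^2(\mathbb R^3)$, uniformly in $a$. The same bound holds for $\Lambda$ on $\ell^2(\mathbb Z^3)$ when $a\ge1$. To see this, apply the theorem to functions that are constant on unit cells. The resulting kernel differs from the lattice one by $O(|x|^{-4})$, except at $O(a^2)$ sites where the difference is $O(a^{-3})$. The difference is therefore uniformly summable.

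We work at $t=0$ and put $\omega=\theta\tau/2$. Call an empty level $u$ \emph{active} if $|\eh:m(\{u\})|\ge\theta$. Call it \emph{soft} if in addition $E(\{u\})\le\omega$. We first show that soft levels have a positive density.

\emph{Step 1: active levels of bounded energy.} Each of the $fN$ blocks has an active level. The local fields $\sum_{v\in\sigma}\Lambda(x-x_v):T_v$ have squares that sum to $O(N)$. By Chebyshev's inequality there is a constant $M$ such that, on average, at most $fN/4$ blocks have a level with $E(\{u\})>M$.

\emph{Step 2: distant relaxation gains little.} Take a block at $x$ and an ordered pair of its levels, with stress difference $m$. Put $J_v=2m:\Lambda(x-x_v):T_v$ if $|x-x_v|\ge a$, and $J_v=0$ otherwise. Write $J(\sigma)=\sum_{v\in\sigma}J_v$. With $\sigma$ the ground state, define
\[
\Phi=\max_{\sigma'}\big[H(\sigma)+J(\sigma)-H(\sigma')-J(\sigma')\big]\ge0 .
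\]
The maximizer $\tilde\sigma$ is the ground state for the energies $\varepsilon_v+J_v$, and $\Phi\le J(\sigma)-J(\tilde\sigma)$. Introduce the likelihood ratio $\mathcal L=\prod_vP(\varepsilon_v-J_v)/P(\varepsilon_v)$. Then
\[
\av\Phi\le\av[(1-\mathcal L)J(\sigma)],\qquad
\av(\mathcal L-1)^2\le\exp\Big[\sum_v\big(e^{|J_v|/W}-1\big)^2\Big]-1=O(a^{-3}).
\]
The sum of $J(\sigma)^2$ over all blocks and pairs is $O(N)$, uniformly in $a$. By the Cauchy--Schwarz inequality, the sum of $\av\Phi$ is $O(Na^{-3/2})$. We fix $a$ so large that, on average, at most $fN/4$ blocks have a pair with $\Phi>\omega/2$.

On average there remain at least $fN/2$ active levels such that
\begin{equation}\label{cand}
E(\{u\})\le M,\qquad E(\{u\}\cup B)\ge E(\{u\})-\omega/2
\end{equation}
for every excitation $B$ at distance at least $a$ from $u$. We call these levels candidates.

\emph{Step 3: making a candidate soft.} Suppose that a candidate $u$ is not already soft. Raise by $M$ all empty levels of the other blocks at distance less than $a$. Lower $\varepsilon_u$ by the multiple of $\omega/2$ that brings $E(\{u\})$ into $(\omega/2,\omega]$. This multiple is at most $M$.

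The ground state is unchanged. An excitation that avoids $u$, or that contains a raised level, has not lost energy. Every other excitation keeps a positive energy by Eq.~(\ref{cand}). So $u$ is now soft.

For a given $u$, this modification is one of a bounded number of translations of the energies. By Eq.~(\ref{dens}), each translation changes the joint density by a bounded factor. Hence $\Pr(u\text{ is soft})$ is at least a positive constant times $\Pr(u\text{ is a candidate})$.

\emph{Step 4: switching soft levels.} Define
\[
G=2F(0)-F(\tau)-F(-\tau).
\]
This quantity is unchanged when $\eh$ is reversed. We may therefore assume that, on average, at least $c_2N$ blocks have a soft level with $\eh:m(\{u\})\le-\theta$, where $c_2>0$. For any integer $k$, some sublattice of spacing $k$ contains on average at least $c_2N/k^3$ of these blocks. Let $A$ consist of one such level from each of them.

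By homogeneity and the $\ell^2$ bound, their mutual interaction is at most $Ck^{-3}|A|$. At $t=\tau$, and for a large fixed $k$,
\[
H(\sigma^A)-H(\sigma)\le(\omega-\theta\tau+Ck^{-3})|A|\le-\omega|A|/2 .
\]
Since $H(\sigma)$ is linear in $t$, $G$ is the sum of the two nonnegative quantities $H(\sigma)-F$ at $t=\pm\tau$. Thus $G\ge\omega|A|/2$, and $\av G\ge c_3N$ with $c_3>0$.

\emph{Step 5: concentration.} Changing one energy by $\delta\varepsilon$ changes $G$ by at most $4|\delta\varepsilon|$. The Efron--Stein inequality\cite{EfronStein} then gives ${\rm Var}\,G\le16qN\,{\rm Var}\,\varepsilon$. Hence $G\ge c_3N/2$ with probability $1-O(1/N)$. Finally,
\[
G=\int_0^\tau\big[F'(-t)-F'(t)\big]\,dt\le\tau\sum_{\rm drops}h .
\]
This proves (c) with $\Sigma_*=c_3/(2\tau)$.

\end{document}
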